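\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Sk}{\mathscr{S}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\chr}{\mathsf{c}}
\newcommand{\gm}{\mathsf{g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\Man}{\mathbf{Man}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ev}{\operatorname{ev}}
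\newcommand{\coev}{\operatorname{coev}}

\title{Skein (3+1)-TQFTs from Handle Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costantino, Geer, Ha\"ioun and Patureau-Mirand proved that the admissible skein modules of a chromatic non-degenerate ribbon category are the state spaces of a non-compact (3+1)-TQFT, and of a full TQFT if the category is chromatic compact. We give a simpler proof under the same hypotheses. The separate diagrammatic arguments showing that the 1-, 2- and 3-handle maps are well defined are replaced by one topological argument: a handle placed between two parallel handles cancels either of them. The identities defining the cutting, chromatic and gluing morphisms are then applied once each.
\end{abstract}

\maketitle

\section{Introduction}

A topological quantum field theory (TQFT) in the sense of Atiyah~\cite{At} is usually built from a presentation of manifolds, and most of the work lies in showing that the choices made do not matter. In dimension four, the basic example is the Crane--Yetter--Kauffman theory of a ribbon fusion category~\cite{CKY}, whose state spaces are skein modules of 3-manifolds. Costantino, Geer, Ha\"ioun and Patureau-Mirand removed the semisimplicity assumption. Their main theorem~\cite[Theorem~6.6]{CGHP} extends the admissible skein modules of a chromatic non-degenerate category to a non-compact (3+1)-TQFT, and to a full TQFT when the category is chromatic compact.

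Their functor is given on each handle by a local move on ribbon graphs. The difficulty is to show that these moves induce maps on skein classes. In~\cite{CGHP} this is done by a different argument for each index. One needs the naturality, duality and rotation properties of a copairing, the independence of ``red to blue'' modifications from all choices, a handle slide lemma, the unimodularity of the category, and the behavior of gluing morphisms under duality. We prove the same theorem without any of these, by the following principle:
\begin{center}
\it A local move which is cancelled by the next handle is automatically well defined.
\end{center}

\textbf{The construction.}
We use the moves of~\cite{CGHP} and descend on the index.
\begin{description}
\item[The 4-handle] evaluates a graph in $S^3$ with the modified trace.
\item[The 3-handle] cuts strands and caps them with dual bases. Duality of the bases says that a 4-handle cancels this move.
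\item[The 2-handle] adds a meridian carrying a chromatic morphism. The defining identity of that morphism says that a 3-handle cancels this move.
\item[The 1-handle] joins two edges by a gluing morphism. The defining identity of that morphism says that a 2-handle cancels this move.
\end{description}
Suppose that the $(k+1)$-handle maps are well defined. Perform the $k$-handle move along a sphere and also along a parallel copy, then attach the $(k+1)$-handle that lies between the two. It cancels either one, so the two moves have the same result. Each move, however, sees only a neighborhood of its own sphere. The common result therefore depends on no choice made near either sphere, and it respects every relation that avoids one of the two. Every sufficiently small relation does so. Hence the $k$-handle map is well defined. This is Proposition~\ref{P:main}.

Apart from elementary differential topology and the Reshetikhin--Turaev functor, we use two published theorems, both of which are also used in~\cite{CGHP}. They are the isotopy invariance of the modified trace evaluation (Theorem~\ref{T:F}) and Juh\'asz's presentation of cobordisms (Theorem~\ref{T:J}). We need the latter only for handles of index $1$, $2$ and $3$, and we need no non-compact variant of it. No lemma of~\cite{CGHP} is assumed.

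\textbf{Earlier work.}
The theorem, the moves and the algebraic notions are due to~\cite{CGHP}, which builds on~\cite{CGP,CGPV}. The idea that each handle map is determined by its neighbor is Walker's~\cite{Wa}. He constructs semisimple theories by induction on the index, from non-degenerate pairings on relative skein modules; see also~\cite{Go}. A non-semisimple version has been announced by Reutter and Walker (see~\cite[Section~1]{Wa}), but we know of no written account of it. The same principle, that a unit is determined by its counit, appears in~\cite[Section~3.4]{Lu}.

The closest result to our argument is due to Ha\"ioun~\cite{H1}. He shows that a once-extended TQFT is determined by its lower-dimensional part and its value on one handle, and he relates the reversal of attaching spheres to cancellation. There the handle maps are given in advance, and in the once-extended skein theory of~\cite{H2} they are taken from~\cite{CGHP}. Playing two chromatic morphisms, or two gluing morphisms, against each other also occurs as a diagram computation in~\cite[Lemma~3.3 and Proposition~6.2]{CGHP}, the first case following~\cite{CGPV}. What we add is that the uniqueness argument, applied to graphs in closed 3-manifolds, proves that the handle maps \emph{exist}. It requires no relative skein modules, excision theorem or cobordisms with corners.

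\section{Algebraic setting}

\subsection{Hypotheses on the category}
Our hypotheses are those of~\cite[Section~2]{CGHP}. Let $\Bbbk$ be an algebraically closed field. Let $\cat$ be an essentially small, strict, $\Bbbk$-linear ribbon category which is additive and idempotent complete and has finite-dimensional hom-spaces. We assume that $\End(\unit)=\Bbbk$ and that every non-zero morphism to $\unit$ is an epimorphism. The category need not be abelian. Its projective objects form an ideal $\Proj$ which is closed under duals~\cite{GPV}.

We assume that there is a non-zero \emph{projective generator} $G$. Thus every projective $P$ admits a finite decomposition
\begin{equation}\label{E:gen}
\Id_P=\sum_j\beta_j\alpha_j,\qquad \alpha_j\colon P\to G,\quad \beta_j\colon G\to P.
\end{equation}
We also fix a \emph{non-degenerate m-trace}. This is a family of linear forms $\mt_P\colon\End(P)\to\Bbbk$, for $P\in\Proj$, with three properties: $\mt_P(fg)=\mt_Q(gf)$ for $f\colon Q\to P$ and $g\colon P\to Q$; the form $\mt_{P\otimes V}$ is the composite of $\mt_P$ with the partial trace over $V$, for all $V\in\cat$; and $(u,v)\mapsto\mt_P(uv)$ is a perfect pairing between $\Hom(\unit,P)$ and $\Hom(P,\unit)$.

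\subsection{Cutting, chromatic and gluing morphisms}
For $P\in\Proj$, let $\{x_i\}$ and $\{x^i\}$ be dual bases of $\Hom(\unit,P)$ and $\Hom(P,\unit)$. This means that
\begin{equation}\label{E:cut}
\sum_i\mt_P(ux^i)\,x_i=u,\qquad \sum_i\mt_P(x_iv)\,x^i=v
\end{equation}
for all $u\colon\unit\to P$ and $v\colon P\to\unit$. Put $\Lambda_P=\sum_ix_ix^i\in\End(P)$.

\begin{definition}
A \emph{chromatic morphism based on $P\in\Proj$} is a morphism $\chr_P\in\End(G\otimes P)$ such that
\begin{equation}\label{E:chr}
(\Id_G\otimes\ev_G\otimes\Id_P)\,(\Lambda_{G\otimes G^*}\otimes\chr_P)\,(\Id_G\otimes\coev_G\otimes\Id_P)=\Id_{G\otimes P},
\end{equation}
where $\ev_G\colon G^*\otimes G\to\unit$ and $\coev_G\colon\unit\to G^*\otimes G$ are the duality morphisms.
\end{definition}

We assume that $\cat$ is \emph{chromatic}, that is, that some $\chr_G$ exists. Then $\sum_j(\Id_G\otimes\beta_j)\chr_G(\Id_G\otimes\alpha_j)$ is a chromatic morphism based on $P$, by~\eqref{E:gen}. In~\cite{CGHP} a based chromatic morphism must satisfy~\eqref{E:chr} with any object in place of the leftmost $G$, so each of theirs is one of ours.

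Fix an indecomposable projective $P_\unit$ with a non-zero morphism $\ve\colon P_\unit\to\unit$, for instance a suitable summand of $G^*\otimes G$. Fix $\eta\colon\unit\to P_\unit$ with $\mt_{P_\unit}(\eta\ve)=1$. Encircle a $P_\unit$-colored strand by a $0$-framed meridian colored by $G$, and let the two run side by side through a coupon $\chr_{P_\unit}$. We fix one such diagram and call its value $\Delta_0\in\End(P_\unit)$. We will not need to know that $\Delta_0$ is independent of this choice.

\begin{definition}
The category $\cat$ is \emph{chromatic non-degenerate} if $\Delta_0\neq0$. It is \emph{chromatic compact} if $\Delta_0=\zeta\Lambda_{P_\unit}$ for some $\zeta\in\Bbbk^*$. A \emph{gluing morphism} is an element $\gm\in\End(P_\unit)$ such that
\begin{equation}\label{E:glue}
\gm\,\Delta_0=\Lambda_{P_\unit}.
\end{equation}
\end{definition}

\subsection{Statement of the main result}
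All manifolds are smooth and oriented. Let $\Man$ be the category of closed 3-manifolds and orientation preserving diffeomorphisms, and $\Cob$ that of closed 3-manifolds and cobordisms. The subcategory $\Cob^{\mathsf{nc}}$ consists of the cobordisms in which every component has non-empty source. Let $\Vect$ be the category of finite-dimensional vector spaces and $\Sk\colon\Man\to\Vect$ the admissible skein module functor of Section~\ref{S:skein}.

\begin{theorem}[{\cite[Theorem~6.6]{CGHP}}]\label{T:main}
Let $\cat$ be chromatic non-degenerate.
\begin{enumerate}
\item For every framed sphere $\Sp$ of index $1\le k\le 4$ in a closed $3$-manifold $M$, the move of Section~\ref{SS:moves} induces a linear map $\chi_\Sp\colon\Sk(M)\to\Sk(M(\Sp))$, independent of all choices.
\item The functor $\Sk$ has a unique extension to a symmetric monoidal functor $\Cob^{\mathsf{nc}}\to\Vect$ which sends the handle attachment along each such $\Sp$ to $\chi_\Sp$.
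\item If $\cat$ is chromatic compact, this functor extends uniquely to a symmetric monoidal functor $\Cob\to\Vect$ which sends a $0$-handle to $T\mapsto T\sqcup\zeta\Gamma_0$. Here $\Gamma_0\subset S^3$ is a single $P_\unit$-colored edge from a coupon $\eta$ to a coupon $\ve$.
\end{enumerate}
\end{theorem}

\subsection{Existence of gluing morphisms}
The following lemma is all the structure theory we need. Its proof condenses that of~\cite[Lemma~2.14]{CGHP}.

\begin{lemma}\label{L:glue}
We have $\Lambda_{P_\unit}=\eta\ve$. If $\Delta_0\ne0$, then a gluing morphism exists.
\end{lemma}
\begin{proof}
The finite-dimensional algebra $E=\End(P_\unit)$ has no non-trivial idempotents, so each of its elements is invertible or nilpotent. If $f\in E$ is not invertible, then $\ve f=0$. Otherwise $\ve f$ would be an epimorphism, and projectivity would give $\ve=\ve fg$ with $fg$ nilpotent, which forces $\ve=0$.

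Every morphism $P_\unit\to\unit$ has the form $\ve f$, and $f-\lambda$ is non-invertible for some $\lambda\in\Bbbk$. Hence $\Hom(P_\unit,\unit)=\Bbbk\ve$ and $\Lambda_{P_\unit}=\eta\ve$.

The form $(f,g)\mapsto\mt_{P_\unit}(fg)$ on $E$ is non-degenerate, since the partial trace property identifies it with the pairing attached to $P_\unit\otimes P_\unit^*$. Let $f$ be orthogonal to $E\Delta_0$. Then $\Delta_0f=0$, so $f$ is not invertible, and $\mt_{P_\unit}(\eta\ve f)=0$. Thus $\eta\ve\in(E\Delta_0)^{\perp\perp}=E\Delta_0$.
\end{proof}

\section{Skein relations and locality}\label{S:skein}

\subsection{Admissible skein modules}
A \emph{graph} is a $\cat$-colored ribbon graph, and $F$ is the Reshetikhin--Turaev functor~\cite{Tu}. We regard ribbons and coupons as infinitesimally thin, so that graphs are one-dimensional for the purposes of general position. An edge is \emph{projective} if its color is. A graph in a closed 3-manifold $M$ is \emph{admissible} if every component of $M$ contains a projective edge.

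A \emph{skein relation} is a combination $\sum a_iT_i$ of admissible graphs which agree outside an embedded box $B$ and satisfy $\sum a_iF(T_i\cap B)=0$. We require that some projective edge, in the component of $M$ containing $B$, is not contained in $B$. The \emph{admissible skein module} $\Sk(M)$ is the span of the isotopy classes of admissible graphs modulo skein relations~\cite{CGP}. Diffeomorphisms act on it through their isotopy classes, and $\Sk(M\sqcup M')=\Sk(M)\otimes\Sk(M')$.

\begin{lemma}\label{L:basic}
Let $U\subset M$ be a connected open set which meets a projective edge of $T$. Using isotopies and skein relations supported in $U$, one can:
\begin{enumerate}
\item bring an arc of a projective edge to any prescribed place in $U\setminus T$;
\item create, at any such place, a $P_\unit$-colored edge which ends at a coupon $\ve$, or one which starts at a coupon $\eta$;
\item given a properly embedded cooriented disc in $U$ which meets $T$ transversally in finitely many points, write $T$ as a sum of graphs that cross the disc exactly once, positively, along a $G$-colored edge.
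\end{enumerate}
\end{lemma}
\begin{proof}
For (1), push a short arc of the edge along a path in $U\setminus T$. We call this \emph{pulling a finger}.

For (2), a cap $P^*\otimes P\to\unit$ on a projective edge factors through the epimorphism $\ve$. Likewise the dual of a cup factors through the epimorphism $\eta^*$, so the cup factors through $\eta$. The new coupon can then be dragged to its place.

For (3), pull a finger across the disc and fuse all the strands crossing it. The resulting strand is projective, and we apply~\eqref{E:gen}.
\end{proof}

In particular $\Sk(M)$ is finite-dimensional. Indeed, if $M$ is connected, every graph can be pushed into a Heegaard handlebody of some genus $g\ge1$. Apply (3) to each of $g$ meridian discs, in the complement of the others, and evaluate in the remaining ball. This shows that $\Sk(M)$ is a quotient of $\End(G^{\otimes g})$.

\begin{theorem}[\cite{GPT,GP}]\label{T:F}
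Present an admissible graph $T\subset S^3$ as the closure of a $(1,1)$-graph $T_P$ whose open edge has a projective color $P$. Then $F'(T)=\mt_P(F(T_P))$ depends only on the isotopy class of $T$.
\end{theorem}

Opening a projective edge outside the box shows that $F'$ vanishes on skein relations. An orientation preserving diffeomorphism of $S^3$ is isotopic to one which fixes a ball containing $T$. So $F'$ is a canonical linear form on the skein module of any oriented 3-sphere.

\subsection{A locality lemma}
Let $U_0,U_1\subset M$ be open sets with finitely many components and disjoint closures, and suppose that $\overline{U_0}\cup\overline{U_1}$ contains no component of $M$. Call an admissible graph \emph{anchored} if each component of $U_0\cup U_1$ meets a projective edge. This is an open condition, and any admissible graph can be made anchored by pulling fingers.

\begin{lemma}\label{L:local}
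Let $f$ be a function from anchored graphs to a vector space $V$. Suppose that:
\begin{enumerate}
\item[(a)] $f(T)=f(T')$ if $T$ is carried to $T'$ by an ambient isotopy which is stationary on $U_0$, or by one which is stationary on $U_1$;
\item[(b)] $f$ vanishes on skein relations between anchored graphs whose box misses $\overline{U_0}\cup\overline{U_1}$.
\end{enumerate}
Then $f$ is induced by a linear map $\Sk(M)\to V$.
\end{lemma}
\begin{proof}
Let $T_t=h_t(T_0)$ be an isotopy generated by a vector field $X_t$, and suppose first that every $T_t$ is anchored. Choose a function $\rho$ equal to $1$ near $\overline{U_0}$ and to $0$ near $\overline{U_1}$. For $t$ near $t_0$, let $g_t$ be the flow of $\rho X$ from time $t_0$ to time $t$. Then $g_t$ is stationary on $U_1$, the isotopy $h_th_{t_0}^{-1}g_t^{-1}$ is stationary on $U_0$, and $g_t(T_{t_0})$ is anchored. By (a), $f(T_t)$ is locally constant, hence constant.

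Now suppose only that $T_0$ and $T_1$ are anchored. The compact set $\bigcup_tT_t$ has measure zero, so each component of $U_0\cup U_1$ contains a small ball which misses it. Cutting off $X_t$, we make $h_t$ stationary on these balls. Pull a finger from $T_0$ into each ball, apply $h_t$, and retract the images of the fingers. The fingers can start away from finitely many points witnessing that $T_0$ and $h_1(T_0)$ are anchored. This joins $T_0$ to $T_1$ through anchored graphs, so $f(T_0)=f(T_1)$.

Thus $f$ extends to an isotopy invariant of admissible graphs. Given a skein relation, isotope its box off $\overline{U_0}\cup\overline{U_1}$. Then anchor all its terms by the same fingers, pulled in the complement of the box, and apply (b).
\end{proof}

\section{Presentation of cobordisms}

For $1\le k\le4$, a \emph{framed sphere of index $k$} in $M$ is an orientation reversing embedding $\Sp\colon S^{k-1}\times D^{4-k}\to M$. Its image $N$ is its \emph{tube}, and $\Sp(S^{k-1}\times\{0\})$ is its \emph{core}. The manifold $M(\Sp)$ is obtained by replacing $N$ with $D^k\times S^{3-k}$, and attaching a $k$-handle gives a cobordism $W(\Sp)\colon M\to M(\Sp)$. The \emph{belt sphere} is $\{0\}\times S^{3-k}$. Polar coordinates identify its complement in $M(\Sp)$ with the complement of the core in $M$. For $k\le3$, let $\overline\Sp$ be $\Sp$ precomposed with the reflection in the first coordinate of each factor, so that $M(\overline\Sp)=M(\Sp)$.

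A framed sphere $\Sp'$ of index $k+1$ in $M(\Sp)$ \emph{cancels} $\Sp$ if its core meets the belt sphere transversally in one point. There is then a diffeomorphism $\varphi\colon M\to M(\Sp)(\Sp')$, canonical up to isotopy, which is the identity outside the two tubes~\cite[Definitions~1.4 and~2.17]{Ju}. It is compatible with isotopies of $\Sp'$ through cancelling spheres.

After such an isotopy, the core of $\Sp'$ meets $D^k\times S^{3-k}$ in $D^k\times\{s\}$, and for $k\le2$ we may choose $s$ freely. Seen in $M$, this core is then a $k$-disc $\DD$ bounded by the core of $\Sp$. The two tubes form a regular neighborhood of $\DD$, and $M\setminus\DD$ is an open subset of both $M$ and $M(\Sp)(\Sp')$. A graph in $M\setminus\DD$ can be pushed out of that neighborhood, so
\begin{equation}\label{E:phi}
\varphi_*[T]=[T]\qquad\text{for every admissible }T\subset M\setminus\DD.
\end{equation}

Let $\Cob'\subset\Cob$ consist of the cobordisms in which every component has non-empty source and non-empty target.

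\begin{theorem}[{Juh\'asz~\cite[Theorems~1.7 and~1.8]{Ju}}]\label{T:J}
Let $Z\colon\Man\to\Vect$ be a symmetric monoidal functor. Suppose we are given maps $Z_\Sp\colon Z(M)\to Z(M(\Sp))$, for all framed spheres of index $1$, $2$ and $3$, such that:
\begin{enumerate}
\item[(R1)] $Z(d)=\Id$ if $d$ is isotopic to the identity;
\item[(R2)] the maps $Z_\Sp$ are natural under diffeomorphisms of pairs $(M,\Sp)$;
\item[(R3)] the maps attached to disjoint framed spheres commute;
\item[(R4)] $Z_{\Sp'}Z_\Sp=Z(\varphi)$ if $\Sp'$ cancels $\Sp$;
\item[(R5)] $Z_{\overline\Sp}=Z_\Sp$.
\end{enumerate}
Suppose also that the map attached to $\Sp\subset M$ in $M\sqcup M'$ is $Z_\Sp\otimes\Id$. Then $Z$ extends uniquely to a symmetric monoidal functor on $\Cob'$ with $Z(W(\Sp))=Z_\Sp$.
\end{theorem}

\section{The (non-compact) (3+1)-TQFT}

From now on $\cat$ is chromatic non-degenerate.

\subsection{The moves}\label{SS:moves}
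Let $\Sp$ be a framed sphere with tube $N$. We say when an admissible graph $T$ is \emph{standard} along $\Sp$. We then describe a \emph{move}, which replaces $T$ by a combination $T^\Sp$ of graphs in $M(\Sp)$ without changing it outside $N$. These are the moves of~\cite[Section~6.1]{CGHP}.

\textbf{1-handle.} Fix $n\in S^2$ and a tangent vector at $n$, which provides the framings. A standard graph meets each of the two balls of $N$ in a $P_\unit$-colored outer segment of the radius through $n$. In the first ball this edge ends at a coupon $\ve$, and in the second it starts at a coupon $\eta$. The move deletes the two coupons and joins the edges along $D^1\times\{n\}$, through a coupon colored by a gluing morphism $\gm$.

\textbf{2-handle.} A standard graph meets $N$ in a single strand, with a projective color $P$. The strand runs upwards along a chord of a meridian disc $\{p\}\times D^2$, to the right of the center. The move adds, in this disc, a counterclockwise $G$-colored circle around the center. It then passes the circle and the strand side by side through a coupon $\chr_P$. The result misses the core, so it lies in $M(\Sp)$.

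\textbf{3-handle.} A standard graph meets $N=S^2\times D^1$ in parallel vertical strands lying in a rectangle, at least one of them projective. Let $P$ be the tensor product of their colors, dualized for downward strands. The move cuts the strands along the core, ends the lower halves at a coupon $x^i$, starts the upper halves at a coupon $x_i$, and sums over $i$.

\textbf{4-handle.} Here $N$ is a component of $M$, and every admissible graph is standard. The move deletes $T\cap N$ and multiplies by $F'(T\cap N)$.

\smallskip
We allow any choice of $\gm$, $G$ and $\chr_P$. We also count a move along $\overline\Sp$ as a move along $\Sp$. Two observations will be used repeatedly.

\begin{enumerate}
\item[(O1)] \emph{A move commutes with isotopies and skein relations supported outside $N$.} Indeed, a projective edge crosses each component of $\partial N$. So the terms of $T^\Sp$ are admissible, and skein relations remain skein relations.
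\item[(O2)] \emph{Let $U$ be an open tubular neighborhood of $N$, each of whose components meets a projective edge of $T$. Then $T$ can be made standard by isotopies and skein relations supported in $U$.} For index $1$ or $2$, push $T$ out of $N$ and use Lemma~\ref{L:basic}(2) or (1). For index $3$, pull a finger across the core, make $T$ transverse to the core, line up the strands and stretch a thin collar over $N$.
\end{enumerate}
By (O2), the module $\Sk(M)$ is spanned by graphs which are standard along any given finite family of disjoint framed spheres. Our goal is the following statement.
\begin{enumerate}
\item[$(H_k)$] \emph{For every framed sphere $\Sp$ of index $k$ in any $M$, there is a linear map $\chi_\Sp\colon\Sk(M)\to\Sk(M(\Sp))$ such that $\chi_\Sp[T]=[T^\Sp]$ for every standard $T$ and every move.}
\end{enumerate}

If $(H_k)$ holds, the maps $\chi_\Sp$ are unique. They are therefore natural under diffeomorphisms and under isotopies of $\Sp$, and $\chi_{\overline\Sp}=\chi_\Sp$.

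If $(H_2)$ holds, then $\chi_\Sp[T]$ can be computed more freely for any $T$ missing the core. Add a small $G$-colored meridian of the core, framed by its meridian disc and oriented either way. Then couple it by $\chr_P$ to a projective strand brought alongside it along any band. To see this, turn the band so that it leaves the meridian outwards, shrink the meridian, and pull the strand along the band. The result is a move along a thin copy of $\Sp$ or $\overline\Sp$.

\subsection{Cancellation}
We now apply each of the identities \eqref{E:cut}, \eqref{E:chr} and \eqref{E:glue} once.

\begin{lemma}\label{L:cancel}
Let $1\le k\le3$ and assume $(H_{k+1})$. Let $\Sp$ have index $k$, and let $\Sp'$ cancel it. Then, for every graph $T$ standard along $\Sp$ and every move,
\[
\chi_{\Sp'}[T^\Sp]=\varphi_*[T].
\]
\end{lemma}
\begin{proof}
By naturality we may isotope $\Sp'$, so that it defines a disc $\DD$ as in Section~4. By (O1) we may modify $T$ by isotopies and skein relations outside $N$. In view of~\eqref{E:phi}, it suffices to represent $\chi_{\Sp'}[T^\Sp]$ by a graph in $M\setminus\DD$ which is isotopic to $T$ in $M$.

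\emph{Case $k=3$.} Here $\DD$ is a ball bounded by the core. Suppose it lies below the core. We may assume that $T$ consists, inside $\DD\setminus N$, of a single coupon $u\colon\unit\to P$ from which the strands issue. After the move, the 3-sphere $\Sp'$ contains the coupons $u$ and $x^i$, and this graph evaluates to $\mt_P(ux^i)$. The remaining strands therefore start at the coupon $\sum_i\mt_P(ux^i)x_i=u$. This is $T$ with $u$ pushed out of $\DD$. If $\DD$ lies above the core, use the other half of~\eqref{E:cut}.

\emph{Case $k=2$.} Here $\DD$ is a disc bounded by the core. Choose $s$ so that $\DD$ meets the meridian disc of the move along the radius to the left of its center. By Lemma~\ref{L:basic}(3), applied outside $N$, we may assume that $T$ crosses $\DD$ exactly once, along an upward $G$-colored strand. Prolong the meridian disc leftwards to a rectangle $R$ which meets $\DD$ in a horizontal segment, running from the left side of $R$ to the center. Slide the $G$-colored strand into $R$.

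From left to right, we now see in $R$ this strand, the descending half of the added circle, the center, and the coupon $\chr_P$. The core of $\Sp'$ is crossed only by the first two, whose joint color is $G\otimes G^*$. The move along $\Sp'$ inserts $\Lambda_{G\otimes G^*}$ on them, with $x^i$ below the segment and $x_i$ above it. This is the left side of~\eqref{E:chr}, drawn in the slit rectangle $R\setminus\DD$, which is a disc. By~\eqref{E:chr} we may replace it with two parallel strands in $R\setminus\DD$. The resulting graph misses $\DD$. It is isotopic to $T$ in $M$, by sliding the $G$-colored strand within $R$.

\emph{Case $k=1$.} Here $\DD$ is an arc. Choose $s\neq n$ and isotope $T$ off $\DD$. In the handle $D^1\times S^2$, the graph $T^\Sp$ runs along $D^1\times\{n\}$ and the core of $\Sp'$ runs along $D^1\times\{s\}$. In a level sphere preceding the coupon $\gm$, a small circle around $s$ is isotopic, in $S^2\setminus\{s,n\}$, to a small circle around $n$. So a meridian of the core of $\Sp'$ is also a $0$-framed meridian of the $P_\unit$-colored edge. Hence $\chi_{\Sp'}$ inserts $\Delta_0$ on this edge, just before $\gm$. By~\eqref{E:glue} and Lemma~\ref{L:glue} we have $\gm\Delta_0=\eta\ve$, so the edge breaks in two. Retracting the two ends gives back $T$.
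\end{proof}

\subsection{The handle maps are well defined}

\begin{proposition}\label{P:main}
The statement $(H_k)$ holds for $k=4,3,2,1$.
\end{proposition}
\begin{proof}
Theorem~\ref{T:F} gives $(H_4)$. Let $k\le3$ and assume $(H_{k+1})$. Let $\Sp_0$ be a framed sphere of index $k$ in $M$, and let $\Sp_1$ be a disjoint parallel copy. Choose open tubular neighborhoods $U_0$ and $U_1$ of their tubes, with disjoint closures.

The two tubes are joined by a cylinder $S^{k-1}\times[0,1]$. In $M(\Sp_0)(\Sp_1)=M(\Sp_1)(\Sp_0)$, cap off each end of this cylinder by a disc $D^k\times\{\mathrm{pt}\}$ of the corresponding handle. The result is the core of a framed sphere $\Sp'$ of index $k+1$ which meets each of the two belt spheres once. So $\Sp'$ cancels $\Sp_1$, and it also cancels $\Sp_0$. We obtain two diffeomorphisms
\[
M(\Sp_0)\xrightarrow{\ \varphi_0\ }M(\Sp_0)(\Sp_1)(\Sp')\xleftarrow{\ \varphi_1\ }M(\Sp_1).
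\]

Let $T$ be anchored with respect to $U_0$ and $U_1$. Make it standard inside $U_i$, using (O2), and perform a move along $\Sp_i$. Call the resulting class $T^i\in\Sk(M(\Sp_i))$. The operations for $i=0$ and $i=1$ have disjoint supports, so we can also perform both. Call that class $T^{01}$. Lemma~\ref{L:cancel}, applied in $M(\Sp_0)$ and in $M(\Sp_1)$, gives
\begin{equation}\label{E:key}
\varphi_{0*}(T^0)=\chi_{\Sp'}(T^{01})=\varphi_{1*}(T^1).
\end{equation}
The left side involves only the choices made in $U_0$, and the right side only those made in $U_1$. So neither side depends on any choice. Since $\varphi_{0*}$ is bijective, $f(T)=T^0$ is a well-defined function of the anchored graph $T$.

We check the hypotheses of Lemma~\ref{L:local}. If two anchored graphs differ by an isotopy stationary on $U_i$, make the same choices in $U_i$ for both. By (O1) they have the same $T^i$, and by~\eqref{E:key} they have the same $T^0$. This is (a). For (b), make the same choices in $U_0$ for all terms of the relation and use (O1). Thus $f$ is induced by a linear map $\chi_{\Sp_0}$.

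Finally, let $T$ be any graph standard along $\Sp_0$. A projective edge crosses each boundary component of the tube of $\Sp_0$, so $T$ can be anchored by fingers which avoid this tube. By (O1), we get $\chi_{\Sp_0}[T]=[T^{\Sp_0}]$ for every move.
\end{proof}

\subsection{Construction of the TQFT}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (1) is Proposition~\ref{P:main}. We apply Theorem~\ref{T:J} to $\Sk$ and the maps $\chi_\Sp$. Relation (R1) holds by the definition of $\Sk$, and (R2) and (R5) were noted after $(H_k)$. Relation (R3) and the condition on disjoint unions hold on standard graphs, since each move is supported in its tube. Relation (R4) is Lemma~\ref{L:cancel}. We obtain a symmetric monoidal functor $\Sk'$ on $\Cob'$.

We add the remaining handles by puncturing; compare~\cite[Corollary~4.3]{CGPV}. Given $W\colon M\to M'$, remove finitely many disjoint balls from its interior. Declare $p$ of the new boundary spheres incoming and the other $q$ outgoing, in such a way that the resulting cobordism $W^\circ$ lies in $\Cob'$. For part (2) we only allow $p=0$, which is possible for every $W$ in $\Cob^{\mathsf{nc}}$. Set
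\begin{equation}\label{E:def}
\Sk(W)=\bigl(\Id\otimes F'^{\,\otimes q}\bigr)\circ\Sk'(W^\circ)\circ\bigl(\Id\otimes(\zeta\Gamma_0)^{\otimes p}\bigr).
\end{equation}
By the disc theorem~\cite{Pa}, this depends only on the number of punctures of each kind in each component. We show that adding one puncture does not change it.

A new outgoing puncture composes $W^\circ$ with a 3-handle, attached along the boundary of a small ball in the target. Applying $F'$ to the new 3-sphere is the cancelling 4-handle map. So~\eqref{E:def} is unchanged, by Lemma~\ref{L:cancel} with $k=3$.

A new incoming puncture precomposes $W^\circ$ with a 1-handle, which joins a new 3-sphere to the source. This only occurs when $\cat$ is chromatic compact, and then $\gm=\zeta^{-1}\Id$ is a gluing morphism. Apply the move to $T\sqcup\zeta\Gamma_0$, using a coupon $\ve$ of $T$ and the coupon $\eta$ of $\Gamma_0$. The scalars cancel, and the result is $T$ with one edge prolonged into the new summand, where it ends at $\ve$. This is isotopic to $T$, so again~\eqref{E:def} is unchanged.

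Hence $\Sk(W)$ is well defined, and it equals $\Sk'(W)$ on $\Cob'$. Puncturing two cobordisms punctures their composite and their disjoint union, so $\Sk$ is a symmetric monoidal functor. A punctured 4-handle or 0-handle is a cylinder, so $\Sk$ has the stated values on them. Finally, $W$ is recovered from $W^\circ$ by filling the punctures with 4-handles and 0-handles. Thus~\eqref{E:def} is forced, which proves uniqueness.
\end{proof}

\subsection{Red knots}
Gluing morphisms play no part in the proof of $(H_2)$. So the following holds for every ribbon chromatic category. It recovers the independence of red to blue modifications and the handle slide property~\cite[Lemmas~3.3 and~3.4]{CGHP}, on which the original proof is built.

\begin{corollary}
Let $K\subset M$ be a framed knot and $T\subset M\setminus K$ an admissible graph. Color $K$ by $G$ and couple it by $\chr_P$ to a projective edge of $T$. The resulting class in $\Sk(M)$ depends only on the class of $T$ in $\Sk(M(K))$. In particular it is independent of all choices, and it is unchanged when an edge of $T$ slides over $K$.
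\end{corollary}
\begin{proof}
Surgery on $M(K)$ along the belt circle $\Sp$ gives back $M$, and turns a meridian of $\Sp$ into the framed knot $K$. The class in question is therefore $\chi_\Sp[T]$.
\end{proof}

\end{document}
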